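\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The critical bandwidth for Gaussian interpolation]{The critical bandwidth for the recovery of\\ bandlimited functions by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scattered data, Gaussian interpolation, bandlimited functions, sampling sequences}

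\begin{document}

\begin{abstract}
Let $PW_\beta$ be the space of functions in $L_2(\R^d)$ with spectrum in the Euclidean ball $\beta B_2$. Given a separated sequence $X=(x_j)$, let $I_\lambda(f)=\sum_j a_je^{-\lambda|\cdot-x_j|^2}$ interpolate $f$ on $X$. Bailey, Schlumprecht and Sivakumar proved that $I_\lambda(f)\to f$ as $\lambda\to0^+$, for $f\in PW_\beta$, when $X$ is a Riesz-basis sequence for a symmetric convex body between $\delta B_2$ and $B_2$, and $\beta<\sqrt{3\delta^2-2}$. We obtain convergence for all $\beta\le\delta$, with error $O(e^{(\beta^2-\delta^2)/(4\lambda)})$, assuming only that $X$ is a sampling sequence for $PW_\delta$. The range and the exponent are optimal, even under the original hypotheses.

We then turn to the converse. Let $\delta(X)$ be the supremum of the $\delta$ for which $X$ is sampling for $PW_\delta$. For every separated $X$, the condition $\beta<\delta(X)$ is equivalent to convergence in operator norm on $PW_\beta$, to exponential convergence in every $L_p$, and to uniform recovery of each bounded function with spectrum in $\beta B_2$. If $d=1$ and $\beta>\delta(X)$, then some $f\in PW_\beta$ is not recovered, even when $X$ is a set of uniqueness. This last statement is false in every dimension $d\ge2$.
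\end{abstract}

\maketitle

\section{Introduction}

A bandlimited function is determined by its values on a sufficiently dense discrete set, and one would like to rebuild it from these values by a standard method of interpolation. Schoenberg found that on the integers this can be done with splines whose degree tends to infinity \cite{Sc}. Gaussians whose variance tends to infinity serve the same purpose \cite{BS}.

For irregularly spaced points on the line, recovery theorems were proved by Lyubarskii and Madych \cite{LM} for splines, by Schlumprecht and Sivakumar \cite{SS} for Gaussians, and by Ledford \cite{Le} for more general kernels. In each of them the points are the frequencies of a Riesz basis of exponentials. Bailey, Schlumprecht and Sivakumar \cite{BSS} carried the Gaussian theorem to several variables. They require a Riesz basis on a convex body close to a ball, and they recover the functions whose spectrum lies in a strictly smaller ball. Hamm \cite{Ha} extended this to other kernels, with the same range and rate in the Gaussian case; we know of no later improvement. The loss of bandwidth in these theorems disappears only when the body is itself a ball. By recent results of Wan \cite{Wa} and Ortega-Cerd\`a \cite{OC}, that case does not occur in dimension two or more.

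Our first aim is to remove the loss, together with the Riesz basis and the convex body. A sampling inequality is enough, and it yields the optimal range and the optimal exponent. The proof is short. It combines the minimum-norm property of the interpolant with the duality argument of Schaback \cite{Sb}. Variational arguments for polyharmonic splines of increasing order go back to Pesenson \cite{Pe} and Madych \cite{Ma}.

Our second aim, which takes most of the work, is to decide whether a sampling inequality is also necessary. It is, in every dimension, if one asks for convergence in operator norm or for the uniform recovery of all bounded bandlimited functions. For the recovery of individual square-integrable functions the answer depends on the dimension. On the line, recovery always breaks down above the bandwidth given by the lower Beurling density. In higher dimensions it can persist well beyond the last bandwidth at which a sampling inequality holds.

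Section 2 fixes notation and recalls some facts about sampling. Section 3 introduces the interpolants and ends with the statements of the main results. These are proved in Section 4.

\section{Preliminaries}

We write $|x|$ for the Euclidean norm on $\R^d$, $B_2$ for its closed unit ball, and $e_1,\dots,e_d$ for the standard basis. The norms of $L_p(\R^d)$ and $\ell_p$ are both denoted by $\|\cdot\|_p$. The letters $c$ and $C$ stand for positive constants which may change from line to line. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-i\la x,\xi\ra}dx$. For $\beta>0$ and $1\le p\le\infty$ put
$$
PW^p_\beta=\{f\in L_p(\R^d):\operatorname{supp}\hat f\subset\beta B_2\},\qquad PW_\beta=PW_\beta^2 .
$$
We fix a Schwartz function $\phi\in PW_1$ with $\hat\phi\ge0$, $\hat\phi(0)>0$ and $\phi(0)=1$. Thus $|\phi|\le1$.

A sequence $X=(x_j:j\in\N)$ is \emph{$q$-separated} if $|x_j-x_k|\ge q>0$ for $j\ne k$. For such a sequence, Sobolev's inequality on disjoint balls gives
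\begin{equation}\label{E:sob}
\|f|_X\|_2+\|f\|_2+\|f\|_\infty\le C\big\|(1+|\xi|)^d\hat f\big\|_2 .
\end{equation}
By the multivariate form of Ingham's inequality \cite[Chapter 8]{KL}, there is an $R>0$ such that
\begin{equation}\label{E:ing}
c\|a\|_2^2\le\int_{\xi_0+RB_2}\Big|\sum_j a_je^{-i\la x_j,\xi\ra}\Big|^2d\xi\le C\|a\|_2^2,\qquad a\in\ell_2,\ \xi_0\in\R^d .
\end{equation}
In \eqref{E:sob} and \eqref{E:ing}, the numbers $R$, $c$ and $C$ depend only on $d$ and $q$.

A separated sequence $X$ is \emph{sampling} for $PW_\delta$, with constant $A$, if $\|f\|_2\le A\|f|_X\|_2$ for all $f\in PW_\delta$. Its \emph{critical bandwidth} is
$$
\delta(X)=\sup\{\delta>0: X\text{ is sampling for }PW_\delta\},\qquad \sup\emptyset=0 .
$$
We call $X$ a \emph{Riesz-basis sequence} for $L_2(Z)$ if $(e^{-i\la x_j,\cdot\ra})$ is a Riesz basis of $L_2(Z)$. If $Z$ is bounded and contains $\delta B_2$, such a sequence is separated and is sampling for $PW_\delta$.

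For $d=1$, let $D^-(X)$ and $D^+(X)$ be the limits, as $r\to\infty$, of the infimum and the supremum over $a\in\R$ of $\#(X\cap[a,a+r])/r$. We need two consequences of the density theorems of Beurling, Kahane and Landau (see \cite{Be,OU}). If $X\subset\R$ is separated, then $\delta(X)=\pi D^-(X)$. If moreover $\beta>\pi D^+(X)$, then some nonzero function in $PW_\beta$ vanishes on $X$.

\section{Gaussian interpolants associated to separated sequences}

Let $X$ be $q$-separated and let $g_\lambda(x)=e^{-\lambda|x|^2}$. Throughout the paper
$$
0<\lambda\le1/4\qquad\text{and}\qquad t=1/(4\lambda)\ge1 .
$$
The matrix $G=(g_\lambda(x_j-x_k))$ is bounded on $\ell_2$, and its invertibility is due to Narcowich and Ward \cite{NW}. We also need to know how the decay of $G^{-1}$ depends on $t$. For this we use the conjugation device of Combes and Thomas \cite{CT}.

\begin{prop}\label{P:decay}
There is a $K=K(d,q)$ such that $\|G^{-1}\|\le e^{Kt}$, and the functions $L_j=\sum_k(G^{-1})_{kj}\,g_\lambda(\cdot-x_k)$ satisfy
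$$
|L_j(x)|\le\exp\Big(Kt-\frac{|x-x_j|}{Kt}\Big),\qquad x\in\R^d,\ j\in\N .
$$
\end{prop}

\begin{proof}
For $\zeta\in\R^d$ let $G_\zeta$ have the entries $e^{\la\zeta,x_j-x_k\ra}g_\lambda(x_j-x_k)$. If $a$ is finitely supported, then
$$
\re\la G_\zeta a,a\ra=\Big(\frac t\pi\Big)^{d/2}e^{t|\zeta|^2}\int e^{-t|\xi|^2}\cos(2t\la\xi,\zeta\ra)\Big|\sum_ja_je^{-i\la x_j,\xi\ra}\Big|^2d\xi .
$$
Take $R$ and $c$ from \eqref{E:ing}. By the upper bound there, we can fix $R'>R$ so that the region $|\xi|>R'$ contributes at most $\frac c4e^{-tR^2}\|a\|_2^2$ to the integral, in absolute value, for all $t\ge1$. If $|\zeta|\le1/(2R't)$, the cosine is at least $1/2$ on $R'B_2$. Hence $\re\la G_\zeta a,a\ra\ge c'e^{-tR^2}\|a\|_2^2$.

The case $\zeta=0$ bounds $G^{-1}$. A finite section of $G_\zeta$ is conjugate to the same section of $G$ by a diagonal matrix. Choosing $\zeta$ parallel to $x_j-x_k$, we see that the $(j,k)$ entry of the inverse of a finite section of $G$ has modulus at most $Ce^{tR^2-|x_j-x_k|/(2R't)}$. These inverses converge strongly to $G^{-1}$, because $G$ is positive and invertible. So $G^{-1}$ obeys the same bound, and summing over $k$ gives the estimate for $L_j$.
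\end{proof}

The \emph{Gaussian interpolant} of a bounded continuous function $f$ is
$$
I_\lambda(f)=\sum_jf(x_j)L_j .
$$
When $f|_X\in\ell_2$, it is the unique function $\sum a_jg_\lambda(\cdot-x_j)$ with $a\in\ell_2$ that agrees with $f$ on $X$, as in \cite{BSS}. We put
$$
E_tf=f-I_\lambda(f),\qquad \cE_\lambda(\beta)=\sup\{\|E_tf\|_2: f\in PW_\beta,\ \|f\|_2\le1\}.
$$
Let $H=H_t$ be the Hilbert space of those $h\in L_2(\R^d)$ for which
$$
\|h\|_H^2=(2\pi)^{-d}\int e^{t|\xi|^2}|\hat h(\xi)|^2d\xi<\infty,
$$
and let $V=\{h\in H:h|_X=0\}$. The first assertion below is the usual minimum-norm property of kernel interpolation (cf.\ \cite{We}).

\begin{prop}\label{P:proj}
On $H$, the operator $E_t$ is the orthogonal projection onto $V$. Moreover,
\begin{equation}\label{E:2inf}
\|E_tf\|_\infty\le C_\beta\big(\|E_tf\|_2+e^{-t/2}\|f\|_2\big),\qquad f\in PW_\beta .
\end{equation}
\end{prop}

\begin{proof}
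The reproducing kernel of $H$ is $(4\pi t)^{-d/2}g_\lambda(x-y)$. By Proposition \ref{P:decay}, the functions $g_\lambda(\cdot-x_j)$ therefore form a Riesz basis of $V^\perp$. If $f\in H$, then $f|_X\in\ell_2$ by \eqref{E:sob}, so $I_\lambda(f)\in V^\perp$ and $E_tf\in V$. For \eqref{E:2inf}, split the inverse Fourier integral of $E_tf$ at $|\xi|^2=\beta^2+1$. Then apply the Cauchy--Schwarz inequality, using $\|E_tf\|_H\le e^{t\beta^2/2}\|f\|_2$ on the outer part.
\end{proof}

In particular, recovery of a function $f\in PW_\beta$ in $L_2$ implies its uniform recovery. We can now state the main results.

\begin{thm}\label{T:main}
Let $\delta>0$, and let $X\subset\R^d$ be $q$-separated and sampling for $PW_\delta$ with constant $A$. There is a $C=C(d,q,\delta,A)$ such that
$$
\|f-I_\lambda(f)\|_2+\|f-I_\lambda(f)\|_\infty\le C\big\|e^{(|\xi|^2-\delta^2)/(4\lambda)}\hat f\big\|_2,\qquad f\in PW_\delta .
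$$
Consequently $I_\lambda(f)\to f$ as $\lambda\to0^+$, in $L_2(\R^d)$ and uniformly, for every $f\in PW_\delta$, and $\cE_\lambda(\beta)=O(e^{(\beta^2-\delta^2)/(4\lambda)})$ for $\beta\le\delta$.
\end{thm}

Neither the range nor the exponent can be improved, even in the setting of \cite{BSS}.

\begin{thm}\label{T:sharp}
For every $d\in\N$ and $\delta\in(0,1)$ there are a symmetric convex body $Z$ with $\delta B_2\subset Z\subset B_2$, and a Riesz-basis sequence $X$ for $L_2(Z)$, such that:
\begin{enumerate}
\item[(a)] for each $\beta>\delta$, some nonzero $f\in PW_\beta$ has $I_\lambda(f)=0$ for all $\lambda$;
\item[(b)] $\lim_{\lambda\to0^+}4\lambda\log\cE_\lambda(\beta)=\beta^2-\delta^2$ for each $\beta\in(0,\delta]$.
\end{enumerate}
\end{thm}

The remaining two theorems concern necessity for a given sequence.

\begin{thm}\label{T:iff}
Let $X\subset\R^d$ be separated and let $\beta>0$. The following are equivalent.
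\begin{enumerate}
\item[(a)] $\beta<\delta(X)$.
\item[(b)] There are $c,C>0$ such that $\|f-I_\lambda(f)\|_p\le Ce^{-c/\lambda}\|f\|_p$ for all $1\le p\le\infty$ and $f\in PW^p_\beta$.
\item[(c)] $\cE_\lambda(\beta)\to0$ as $\lambda\to0^+$.
\item[(d)] $I_\lambda(f)\to f$ uniformly as $\lambda\to0^+$, for every $f\in PW_\beta^\infty$.
\end{enumerate}
In this case {\rm(b)} holds with every $c<(\delta(X)^2-\beta^2)/4$.
\end{thm}

\begin{thm}\label{T:dim}
{\rm(a)} Let $X\subset\R$ be separated and let $\beta>\delta(X)=\pi D^-(X)$. Then there is an $f\in PW_\beta$ such that $I_\lambda(f)$ converges to $f$ neither uniformly nor in $L_2(\R)$. If $D^+(X)>D^-(X)$, one can arrange that $\limsup_{\lambda\to0^+}\|I_\lambda(f)\|_\infty=\infty$.

{\rm(b)} Let $d\ge2$ and $\pi<\beta<2\pi$. There is a separated $X\subset\R^d$ with $\delta(X)=\pi$ such that $I_\lambda(f)\to f$, in $L_2(\R^d)$ and uniformly, for every $f\in PW_\beta$.
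\end{thm}

\begin{rems}
Theorem 3.6 of \cite{BSS} assumes that $X$ is a Riesz-basis sequence for a symmetric convex $Z$ with $\delta B_2\subset Z\subset B_2$, that $\delta>\sqrt{2/3}$, and that $\beta<\sqrt{3\delta^2-2}$. The error bound there, and in \cite{Ha}, is $O(e^{(\beta^2+2-3\delta^2)/(4\lambda)})$. Theorem \ref{T:main} applies to every bounded $Z\supset\delta B_2$, cubes included, and it allows oversampling.

On the line, Theorems \ref{T:main} and \ref{T:dim}(a) decide whether all of $PW_\beta$ is recovered, for every separated $X$ and every $\beta\ne\pi D^-(X)$. At $\beta=\pi D^-(X)$ a sampling inequality is sufficient but not necessary, as an example at the end of the paper shows. We do not characterize recovery at that one value. Nor do we describe all the sequences which behave as in Theorem \ref{T:dim}(b).
\end{rems}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:main}]
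Let $P$ be the orthogonal projection of $L_2(\R^d)$ onto $PW_\delta$, and let $h\in V$. On $X$ the function $Ph$ agrees with $Ph-h$. So the sampling inequality and \eqref{E:sob} give
$$
\|Ph\|_2\le C\big\|(1+|\xi|)^d\hat h\big\|_{L_2(|\xi|>\delta)}\le Ce^{-t\delta^2/2}\|h\|_H .
$$
The second inequality holds because $(1+|\xi|)^{2d}e^{-t(|\xi|^2-\delta^2)}$ is bounded for $|\xi|\ge\delta$ and $t\ge1$. Another application of \eqref{E:sob} yields
\begin{equation}\label{E:zero}
\|h\|_2+\|h\|_\infty\le Ce^{-t\delta^2/2}\|h\|_H,\qquad h\in V .
\end{equation}
Now take $h=E_tf$. By Proposition \ref{P:proj},
$$
\|h\|_H^2=\la f,h\ra_H\le\big\|e^{t|\xi|^2}\hat f\big\|_2\,\|h\|_2 .
$$
Inserting this in the square of \eqref{E:zero} proves the estimate. Convergence on all of $PW_\delta$ follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
After a dilation, it suffices to treat the inner radius $1$, with $B_2\subset Z\subset\delta^{-1}B_2$. We write points of $\R^d$ as $\xi=(\xi_1,\xi')$.

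\step1 We construct $Z$. The ball can be approximated by zonotopes $\sum_i[-v_i,v_i]$ with rational vectors $v_i$ (see \cite[Chapter 4]{Ga}). Average such a zonotope with its mirror image in $\{\xi_1=0\}$, and dilate by a rational factor. For any small rational $\eps>0$ this gives a rational zonotope $Z_1$ with
$$
\pm e_1\in Z_1\subset\{|\xi_1|\le1\},\qquad(1-\eps^2)B_2\subset Z_1\subset(1+\eps)B_2 .
$$
Put $Z=Z_1+(\{0\}\times[-\eps,\eps]^{d-1})$. At a unit vector $u$, the support function of $Z$ is at least $\max(|u_1|,1-\eps^2)+\eps|u'|$. This is at least $1$, as one sees by considering $|u'|\le\eps$ and $|u'|>\eps$ separately. For small $\eps$ we thus have $B_2\subset Z\subset\delta^{-1}B_2\cap\{|\xi_1|\le1\}$.

\step2 We find a Riesz-basis sequence for $L_2(Z)$ in $\pi\Z\times\R^{d-1}$, by the multi-tiling method of \cite{GL,Ko}. Choose $N\in\N$ so that $\Lambda=\frac2N\Z^d$ contains the generators of $Z$. A zonotope is tiled by parallelepipeds spanned by its generating segments \cite{Sh}. Hence the sets $F=\{\ell\in\Lambda:\xi+\ell\in\operatorname{int}Z\}$ have the same cardinality $k$ for almost all $\xi\in[0,2/N)^d$. Only finitely many sets $F$ occur.

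Suppose that all the corresponding matrices $(e^{-i\la a_j,\ell\ra})_{1\le j\le k,\,\ell\in F}$ are invertible. Solving these systems on each coset of $\Lambda$, we write every function in $L_2(Z)$ uniquely, and with equivalent norms, as $\sum_jc_j(\xi)e^{-i\la a_j,\xi\ra}$ with $\Lambda$-periodic $c_j$. Therefore $\bigcup_j(a_j+\pi N\Z^d)$ is a Riesz-basis sequence for $L_2(Z)$.

Take $a_j=(\pi j,a_j')$, and divide $F$ into rows according to the value of $\ell'$. A row has diameter less than $2$, so the numbers $e^{-i\pi\ell_1}$ are distinct along it. The determinant is a trigonometric polynomial in $(a_1',\dots,a_k')$. Its frequencies correspond to the ways of distributing $1,\dots,k$ among the rows, and each coefficient is, up to sign, a product of minors of $(e^{-i\pi j\ell_1})$, one for each row. When each row receives consecutive integers, these minors are nonzero Vandermonde determinants times unimodular factors. So no determinant vanishes identically, and a generic choice of the $a_j'$ works.

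\step3 Move the points whose first coordinate is $0$ by $\alpha e_1$, where $\alpha>0$. This changes the synthesis operator by $O(\alpha)$ in norm. For small $\alpha$ we therefore obtain a Riesz-basis sequence $X$ for $L_2(Z)$. For every $\eta>0$, the function
$$
h(x)=\Big(\sin s-\alpha\,\frac{\sin s}{s}\Big)\phi(\eta x),\qquad s=\la x,e_1\ra,
$$
belongs to $PW_{1+\eta}$ and vanishes on $X$. This proves (a).

Let $\eta<\beta\le1$. We have $\re\hat h<0$ on the segment $[-e_1,e_1]$. Hence the part $h_0$ of $h$ with frequencies in $\{\beta-\eta\le|\xi|\le\beta\}$ is nonzero. Define $f\in PW_\beta$ by $\hat f=e^{-t|\xi|^2}\hat h_0$. Since $h\in V$,
$$
\|h_0\|_2^2=\la f,h\ra_H\le\|E_tf\|_H\|h\|_H,\qquad \|E_tf\|_H^2=\la f,E_tf\ra_H\le\|h_0\|_2\|E_tf\|_2 .
$$
Thus $\|E_tf\|_2\ge c_\eta e^{-t(1+\eta)^2}$, whereas $\|f\|_2\le C_\eta e^{-t(\beta-\eta)^2}$. Let $t\to\infty$ and then $\eta\to0$. Together with Theorem \ref{T:main}, this proves (b).
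\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iff}]
Clearly (b) implies (c) and (d).

\step1 (a) implies (b). Let $\beta<\beta_1<\delta<\delta(X)$. Choose a Schwartz function $\psi\in PW_{\beta_1}$ with $\hat\psi=1$ near $\beta B_2$. The operator $M_tf=E_t(\psi*f)$ agrees with $E_t$ on $PW^p_\beta$, and its kernel is
\begin{equation}\label{E:ker}
M_t(x,y)=E_t\big(\psi(\cdot-y)\big)(x)=\psi(x-y)-\sum_jL_j(x)\psi(x_j-y).
\end{equation}
Theorem \ref{T:main} gives $|M_t(x,y)|\le Ce^{t(\beta_1^2-\delta^2)}$. Proposition \ref{P:decay} gives, for every $m$,
\begin{equation}\label{E:kerdecay}
|M_t(x,y)|\le C_me^{2Kt}(1+|x-y|)^{-m}.
\end{equation}
Take the geometric mean of these bounds with weights $1-\theta$ and $\theta$, and with $m=(d+1)/\theta$. By Young's inequality, the norm of $M_t$ on every $L_p$ is at most $C_\theta\exp(t[(1-\theta)(\beta_1^2-\delta^2)+2K\theta])$. Taking $\theta$, $\beta_1$ and $\delta$ close to $0$, $\beta$ and $\delta(X)$ gives (b), with the stated range of $c$.

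\medskip
In the next two steps we assume $\beta\ge\delta(X)$, and $t$ is fixed. For each $\eta>0$ there are then functions $F\in PW_{\beta+\eta}$ with $\|F\|_2=1$ and $\|F|_X\|_2$ as small as we please.

\step2 (c) fails. Let $P$ be the projection onto $PW_\beta$; it is orthogonal in $H$ as well as in $L_2$. Take $\|F|_X\|_2\le\eta$ and let $\eta\to0$. For small $\eta$, the $2d$ balls $\beta B_2\pm\sqrt\eta\,e_k$ cover $(\beta+\eta)B_2$. So one of the functions $F_1=e^{\pm i\sqrt\eta\la e_k,\cdot\ra}F$ satisfies
$$
\|PF_1\|_H^2\ge\Big(\frac1{2d}-o(1)\Big)\|F_1\|_H^2 .
$$
Also $\|F_1\|_H\ge1$ and $\|I_\lambda(F_1)\|_H=o(1)$. Hence the self-adjoint operator $PE_tP=(PE_t)(PE_t)^*$ on $H$ has norm, and so spectral radius, at least $1/(2d)$. The norms of $H$ and $L_2$ are equivalent on $PW_\beta$, and the spectral radius is the same for both. Thus $\cE_\lambda(\beta)\ge1/(2d)$ for every $\lambda$.

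\step3 (d) fails. We use limits of translates, in the manner of Beurling \cite{Be}. Take $\|F|_X\|_2\le\eta/\|\phi(\eta\,\cdot)\|_2$. Integration with respect to $a$ shows that there is an $a$ with $F(a)\ne0$ and
$$
\sum_j|F(x_j)\phi(\eta(x_j-a))|^2\le\eta^2|F(a)|^2 .
$$
Normalize and translate the functions $F\phi(\eta(\cdot-a))$. This gives $h_n\in PW_{\beta+1/n}$ and $a_n\in\R^d$ with $\|h_n\|_\infty=h_n(0)=1$ and $|h_n|\le1/n$ on $X-a_n$. By Bernstein's inequality we may assume that $h_n\to h\in PW^\infty_\beta$ locally uniformly.

There is an $f\in PW_\beta^\infty$ such that $f(\cdot+a_n)\to h$ locally uniformly along a subsequence. Indeed, if $(a_n)$ has a limit point $a$, take $f=h(\cdot-a)$. Otherwise put $u_k(x)=h((1-1/k)x)\phi(\beta x/k)$. These functions lie in the unit ball of $PW_\beta^\infty$, vanish at infinity, and tend to $h$ locally uniformly. So $f=\sum_ku_k(\cdot-a_{n_k})$ will do, if $n_k$ increases fast enough.

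Along the subsequence, $f(a_n)\to1$, while the samples of $f$ within any fixed distance of $a_n$ tend to zero. By Proposition \ref{P:decay}, $I_\lambda(f)(a_n)\to0$. Hence $\|f-I_\lambda(f)\|_\infty\ge1$ for every $\lambda$.
\end{proof}

The next proof shows that bounded interpolants force the local density of $X$ to be almost constant wherever it lies strictly between $0$ and $\beta/\pi$. Potential theory was applied to the divergence of Gaussian interpolants on an interval in \cite{PD}. The set where the function $U$ below is appreciably positive corresponds to the off-spectral region of a partial Bergman kernel \cite{HW}. No result of these papers is used.

\begin{proof}[Proof of Theorem \ref{T:dim}{\rm(a)}]
If $D^+(X)=D^-(X)$, some nonzero $f\in PW_\beta$ vanishes on $X$, and we are done. Otherwise fix
$$
\pi D^-(X)<\gamma_1<\gamma_2<\min(\beta,\pi D^+(X)).
$$
By \eqref{E:2inf}, Proposition \ref{P:decay} and the uniform boundedness principle, it suffices to derive a contradiction from the assumption
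\begin{equation}\label{E:hyp}
\|E_tf\|_\infty\le C_0\|f\|_2,\qquad f\in PW_\beta,\ t\ge1 .
\end{equation}

We write $z=x+iy$, $dA$ for area measure, and $\mathbb D(z,r)$ for discs. Enlarge $K$ so that $K\ge\max(4,\beta)$ and $\|G^{-1}\|\sup_x\sum_jg_\lambda(x-x_j)^2\le e^{Kt}$. Let $\omega$ be the convolution of $(\pi K)^{-1}\operatorname{sech}(x/K)$ with $\pi^{-1/2}e^{-x^2}$. Below, $\sigma$ is either $\omega$ or $\frac12\omega(\cdot/2)$. It is entire, it is positive on $\R$, and
$$
|\sigma(z)|\le Ce^{y^2-c|x|},\qquad\int_\R\sigma(x+iy)\,dx=1,\qquad\re\sigma(z)\ge0\ \text{ for }|y|\le K .
$$
Define the local density
$$
D(t,a)=\frac\pi t\sum_j\omega\Big(\frac{x_j-a}t\Big).
$$
We shall prove that there are $c,C>0$ such that, for all large $t$ and all $a\in\R$,
\begin{equation}\label{E:claim}
\gamma_1\le D(t,a)\le\gamma_2\quad\Longrightarrow\quad|D(2t,a)-D(t,a)|\le Ct^{-c}.
\end{equation}
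This gives the contradiction. Averaging over long intervals shows that the continuous function $D(t,\cdot)$ takes every value in $[\gamma_1,\gamma_2]$. Choose $a_1$ and $a_2$ at which its values trisect that interval. If $t$ is large, iteration of \eqref{E:claim} gives $|D(2^nt,a_1)-D(2^nt,a_2)|\ge(\gamma_2-\gamma_1)/9$ for all $n$. But $|\partial_aD(2^nt,a)|\le C2^{-n}$, because $X$ is separated.

To prove \eqref{E:claim}, let $t$ be large and let $\gamma_1\le D(t,a)\le\gamma_2$. No constant below depends on $t$ or $a$.

\step1 We express the density as an area. Identify $h\in H$ with the entire function $z\mapsto h(a+tz)$, and multiply the inner product by $(4\pi t)^{-1/2}$. By Plancherel's theorem on horizontal lines, $H$ becomes the Fock space $\cF$ of entire functions with
$$
\|h\|^2=\int_\C|h|^2d\mu<\infty,\qquad d\mu=\frac t{2\pi}e^{-ty^2}dA .
$$
Evaluation at $z$ has norm $e^{ty^2/2}$. The nodes become $z_j=(x_j-a)/t$, with reproducing kernels $\kappa_j(z)=e^{-t(z-z_j)^2/4}$. Define the continuous function $U:\C\to[0,\infty]$ by
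$$
\sup\{|h(z)|^2:h\in V,\ \|h\|\le1\}=e^{t(y^2-U(z))}.
$$
Then $U-y^2$ is superharmonic. (We have $V\ne\{0\}$, since one more node can be added to $X$.)

The sequences $(L_j)$ and $(\kappa_j)$ are dual Riesz bases of $V^\perp$. Hence
$$
e^{ty^2}(1-e^{-tU(z)})=\sum_jL_j(z)\overline{\kappa_j(z)},\qquad\sum_j|L_j(z)\kappa_j(z)|\le e^{Kt+ty^2/2}.
$$
Multiply the identity by $\sigma$ and integrate against $\mu$. As $\la\sigma L_j,\kappa_j\ra=\sigma(z_j)$, we get
$$
N(\sigma):=\frac\pi t\sum_j\sigma(z_j)=\frac12\int_\C(1-e^{-tU})\re\sigma\,dA .
$$
The two values of $N(\sigma)$ are $D(t,a)$ and $D(2t,a)$. For $|y|\ge K$ we have $1-e^{-tU}\le e^{-ty^2/4}$. So, for every measurable $S\subset\{|y|\le K\}$,
\begin{equation}\label{E:area}
N(\sigma)\ge\frac12\int_S(1-e^{-tU})\re\sigma\,dA-Ce^{-t}.
\end{equation}

\step2 We obtain two lower bounds for $U$. Each unit interval contains at most $Ct$ nodes, and $N(\omega)\ge\gamma_1$. So a fixed bounded interval contains at least $ct$ nodes. For each $b\le1$ there is therefore a real $p$, with $|p|\le C$, such that $[p-b,p+b]$ contains at least $c_1bt$ nodes; here $c_1$ does not depend on $b$. Divide $h\in V$ by the polynomial with these zeros, and apply the maximum principle on $\mathbb D(p,5b)$. This gives $U\ge c_1b\log4-25b^2$ on $\mathbb D(p,b)$. Fix $b$ so small that
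\begin{equation}\label{E:disc}
U\ge b^2\quad\text{on }\mathbb D(p,b),
\end{equation}
and put $\eps=\min(b,\beta-\gamma_2)/10$.

Next let $\eta=t^{-\alpha}$, where $0<\alpha<\min(1/4,1/\beta)$ will be fixed in Step 4. The function $\chi(z)=\eta\cosh(x/\beta)\cos(y/\beta)$ is harmonic, and it is positive for $|y|\le\beta$. Define $\rho_0>0$ by
$$
\rho_0^2=\min\big(\beta^2,\ \min_\R(U+\chi)\big).
$$
The minimum principle in the strips $0<\pm y<\rho_0$ gives $U+\chi\ge(\rho_0-|y|)^2$ there. Hence $U\ge\sqrt\eta$ on
$$
S_0=\{|y|\le\rho_0-2\eta^{1/4},\ \cosh(x/\beta)\le\eta^{-1/2}\}.
$$
With $S=S_0$, the right side of \eqref{E:area} is at least $\rho_0-Ct^{-c}$. Thus
\begin{equation}\label{E:lower}
N(\sigma)\ge\rho_0-Ct^{-c}.
\end{equation}
Since $N(\omega)\le\gamma_2$, the number $\rho=\max(\rho_0,\eps)$ satisfies $\rho\le\beta-9\eps$.

\step3 We choose an extremal function and apply \eqref{E:hyp} to it. At a real point where $U+\chi=\rho_0^2$, we have $U\le\rho^2$ and $|x|\le\alpha\beta\log t+C$. Let $x_0$ be a real point nearest to $p$ at which $U(x_0)\le\rho^2$. Then $|x_0|\le\alpha\beta\log t+C$. Also $U\ge\eps^2$ on the smallest interval $J$ containing $x_0$ and $[p-\eps,p+\eps]$.

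There is a constant $r>0$ such that
\begin{equation}\label{E:corridor}
U\ge\eps^2/2\quad\text{on the $r$-neighbourhood of }J .
\end{equation}
Indeed, for $x\in J$ the superharmonic function $U-y^2+\eps^2/16$ is nonnegative on $\mathbb D(x,\eps/4)$, and it is at least $\eps^2$ on one radius. The harmonic measure of that radius in the slit disc tends to $1$ at the centre.

Let $F$ be the normalized reproducing kernel of $V$ at $x_0$, so that
\begin{equation}\label{E:rep}
F\in V,\qquad\|F\|=1,\qquad\la h,F\ra=e^{tU(x_0)/2}h(x_0)\quad(h\in V).
\end{equation}
Write $|F|^2=e^{t(y^2-W)}$. Then $W\ge U$, and $W$ is even in $y$. We have
$$
F(z)=\int_\R u(\xi)e^{-t\xi^2/2+itz\xi}d\xi,\qquad\int_\R|u|^2=\sqrt{t/\pi}.
$$
Let $f\in PW_\beta$, with $\hat f$ and $\|f\|_2$ taken in the original variable. By \eqref{E:rep} and \eqref{E:hyp},
$$
(4\pi t)^{-1/2}\Big|\int\hat f(\xi)e^{ia\xi+t\xi^2/2}\,\overline{u(\xi)}\,d\xi\Big|=|\la f,F\ra|=|\la E_tf,F\ra|\le C_0e^{t\rho^2/2}\|f\|_2 .
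$$
Put $\tau(\xi)=\xi^2-\rho^2$ for $\rho\le|\xi|\le\beta$, and $\tau(\xi)=0$ otherwise. It follows that $\int|u|^2e^{t\tau}\le Ct$. The Cauchy--Schwarz inequality now gives $e^{-tW(z)}\le Ct\int e^{-t[(\xi+y)^2+\tau(\xi)]}d\xi$. Hence
\begin{equation}\label{E:W}
W(z)\ge\inf_{\xi\ge0}\big[(\xi-|y|)^2+\tau(\xi)\big]-\frac{C\log t}t,\qquad|y|\le\beta .
\end{equation}
If $\rho+\eps/4\le|y|\le\beta-\eps$, one of the two terms in brackets is at least $\eps^2/64$. If $|y|=\rho+\eps$, the infimum is at least $\eps^2$, because $(s-\eps)^2+2\rho s\ge\eps^2$ for $s\ge0$. Therefore
\begin{align}
W&\ge\eps^2/100&&\text{for }\rho+\eps/4\le|y|\le\beta-\eps,\label{E:gap}\\
W&\ge\eps^2-\eta&&\text{for }|y|=\rho+\eps.\label{E:top}
\end{align}

\step4 We claim that $W(z_*)<t^{-1/2}$ at some point $z_*$ of the rectangle
$$
Q=\{|x-p|<\eps,\ |y|<\rho+\eps/2\}.
$$
Suppose not. Form the union of $Q$, the open $r$-neighbourhood of $J$, and the interiors of the two strips in \eqref{E:gap}. Let $\cO$ be the part of this union where $|x|<2\log t$. Then $\cO$ is connected, and $|F|^2e^{-ty^2}\le e^{-\sqrt t}$ on $\cO$.

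For $h\in V$ with $\|h\|\le1$, and $w\in\cO$, put
$$
\Phi_h(w)=\int_\C\frac{z-x_0}{z-w}\,h(z)\overline{F(z)}\,d\mu(z).
$$
Since $|hF|e^{-ty^2}\le1$ and $\int|hF|\,d\mu\le1$, the integral of the absolute value is at most $t^2$. For nonreal $w$, the function
$$
z\mapsto(z-x_0)\,\frac{h(z)F(w)-F(z)h(w)}{z-w}
$$
belongs to $V$ and vanishes at $x_0$. By \eqref{E:rep} it is orthogonal to $F$; that is, $F(w)\Phi_h(w)=h(w)\Phi_F(w)$. Taking the supremum over $h$, we find
\begin{equation}\label{E:UW}
U(w)\ge W(w)+\frac2t\log\frac{|\Phi_F(w)|}{t^2}.
\end{equation}

Let $\Phi$ be defined like $\Phi_F$, but with the integral taken over $\C\setminus\cO$. On $\cO$ it is analytic, $|\Phi|\le t^2$, and $|\Phi-\Phi_F|\le t^2e^{-\sqrt t}$. As $\Phi_F(x_0)=1$, the function $s=\log(t^2/|\Phi|)$ is nonnegative and superharmonic on $\cO$, with $s(x_0)\le3\log t$. If $\mathbb D(z,4r')\subset\cO$ and $|z-z'|\le r'$, the mean-value inequality on discs of radius $3r'$ gives
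$$
\int_{\mathbb D(z',r')}s\,dA\le9\int_{\mathbb D(z,r')}s\,dA .
$$
Fix $R$ so large that the integral of $|\sigma|$ over $\{|x|>R,\ |y|\le\beta\}$ is less than $\eps$, and let
$$
S_1=\{|x|\le R,\ \rho+\eps\le|y|\le\beta-2\eps\}.
$$
Every point of $S_1$ is joined to $x_0$, through $Q$ and along $J$, by a chain of at most $C_2\alpha\log t+C$ such discs of a fixed radius. The constant $C_2$ does not depend on $\alpha$. Fix $\alpha$ so that $C_2\alpha\log9<1/8$. Then $\int_{S_1}s\,dA\le t^{1/4}$ for large $t$.

It follows that $s\le t^{3/8}$, and hence $|\Phi_F|\ge\exp(-t^{3/8})$, on $S_1$ outside a set of area $t^{-1/8}$. At these points \eqref{E:UW} and \eqref{E:gap} give $U\ge\eps^2/200$. Applying \eqref{E:area} to the disjoint union $S_0\cup S_1$, we obtain
$$
\gamma_2\ge N(\omega)\ge\rho_0+(\beta-3\eps-\rho)-\eps-o(1)\ge\beta-5\eps-o(1).
$$
This contradicts the choice of $\eps$, and the claim is proved.

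\step5 We bound the density from above. By \eqref{E:disc}, $z_*\notin\mathbb D(p,b)$. By symmetry we may therefore assume $9\eps<\operatorname{Im}z_*<\rho+\eps/2$. In particular $\rho>\eps$, so $\rho=\rho_0$. Put
$$
v=W-(\rho-|y|)^2+\chi+\eta=2\rho|y|-\rho^2+\chi+\eta-\frac1t\log|F|^2 .
$$
In the strip $0<y<\rho+\eps$ this function is superharmonic and bounded below. It is nonnegative on the lower edge by the definition of $\rho_0$, and on the upper edge by \eqref{E:top}. So $v\ge0$ in the strip. Moreover $v(z_*)\le C\eta$. For $0\le y_0\le\eps$, the Poisson kernel at $z_*$ of the strip $y_0<y<\rho+\eps$ is at least $ce^{-C|x|}$ on the line $y=y_0$. Since $v$ is even in $y$, we conclude that
\begin{equation}\label{E:v}
\int_{|y|<\eps}v\,e^{-C|x|}\,dA\le C\eta .
\end{equation}

Let $\theta$ be smooth and supported in $(-1,1)$, with $0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$. For $T\ge1$ put $\Theta(z)=\sigma(x)\theta(x/T)\theta(y/\eps)$. The function $F$ vanishes at every node, so Green's formula and \eqref{E:v} give
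$$
\frac{4\pi}t\sum_j\Theta(z_j)\le\frac1t\int\log|F|^2\,\Delta\Theta\,dA=4\rho\int_\R\Theta\,dx-\int v\,\Delta\Theta\,dA\le4\rho+Ce^{CT}\eta .
$$
Hence $N(\sigma)\le\rho+Ce^{CT}\eta+Ce^{-cT}$. Taking for $T$ a small multiple of $\log t$, and recalling \eqref{E:lower}, we get $|N(\sigma)-\rho|\le Ct^{-c}$ for both choices of $\sigma$. This proves \eqref{E:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}{\rm(b)}]
Let $\Gamma=\Z\times\frac12\Z^{d-1}$. For a sequence $\eps=(\eps_n)\in[0,\frac12]^\Z$ put
$$
X(\eps)=\Gamma\cup\big\{(n+\eps_n,x')+\tfrac14e_2:\ (n,x')\in\Gamma\big\}.
$$
All these sets are $\frac14$-separated, and $\delta(X(\eps))\ge\pi$ because they contain $\Gamma$. Suppose $\eps_n\to0$ as $|n|\to\infty$. The functions $\sin(\pi\la x,e_1\ra)\phi(\eta(x-ne_1))$ in $PW_{\pi+\eta}$ have equal norms, and their samples tend to zero in $\ell_2$ as $n\to\infty$. So in this case $\delta(X(\eps))=\pi$.

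Fix $\beta<\beta_1<\beta_2<2\pi$, and let $M_t^\eps$ be the operator on $L_2(\R^d)$ with kernel \eqref{E:ker}, formed with the nodes $X(\eps)$. By \eqref{E:2inf}, it suffices to find a null sequence $\eps$ for which $M_t^\eps\to0$ strongly as $t\to\infty$.

\step1 There is a $C_1\ge1$ such that $\|M_t^\eps\|\le C_1$ for all $t$ and all constant sequences $\eps$. Let $f\in PW_{\beta_1}$ and $h=E_tf$. The projection $E_t$ commutes with translations by $\Gamma$. So the inequality $\|h\|_H\le\|f\|_H$ persists when $\hat h$ and $\hat f$ are multiplied by a trigonometric polynomial with period lattice $\Gamma^*=2\pi\Z\times4\pi\Z^{d-1}$. It therefore holds on almost every coset of $\Gamma^*$.

List such a coset as $\xi^0,\xi^1,\dots$, in order of increasing length. Only $\xi^0$ and $\xi^1$ can lie in $\beta_1B_2$. Hence
$$
\sum_{k\ge0}e^{t|\xi^k|^2}|\hat h(\xi^k)|^2\le e^{t|\xi^1|^2}\sum_{k\ge0}|\hat f(\xi^k)|^2 .
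$$
Since $\sum_{k\ge1}e^{-t(|\xi^k|^2-|\xi^1|^2)}\le C$, we get $\sum_{k\ge1}|\hat h(\xi^k)|\le C(\sum_k|\hat f(\xi^k)|^2)^{1/2}$. Finally $h$ vanishes on $\Gamma$, so $\sum_{k\ge0}\hat h(\xi^k)=0$, and $|\hat h(\xi^0)|$ obeys the same bound. Integration over the cosets gives $\|h\|_2\le C\|f\|_2$.

\step2 There are numbers $s_T\in(0,\frac12]$, defined for integers $T\ge T_0$ and strictly decreasing to $0$, such that
\begin{equation}\label{E:good}
\|M_t^\eps\|\le1/T\qquad\text{if }t\ge T\text{ and }\inf_n\eps_n\ge s_T .
\end{equation}
Suppose $\inf\eps_n\ge s>0$. The set $\Z\cup\{n+\eps_n\}$ is separated and has density $2$, so it is sampling for the univariate space $PW_{\beta_2}$. The constant can be taken to depend only on $s$ and $\beta_2$; otherwise long blocks from worse and worse sequences $\eps$ could be concatenated into one for which sampling fails. By Shannon's theorem in the other variables, $X(\eps)$ is sampling for $PW_{\beta_2}$ with a constant of the same kind. Theorem \ref{T:main} gives $\|M_t^\eps\|\le C(s)e^{t(\beta_1^2-\beta_2^2)}$, and \eqref{E:good} follows if $s_T$ decreases slowly enough.

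\step3 For $T\le t\le T+1$, the operator $M_t^\eps$ depends locally on $\eps$. By \eqref{E:kerdecay} there is an integer $R=R_T\ge T$ such that restricting the kernel to $|x-y|\le R$ gives an operator $\widetilde M_t^\eps$ with $\|M_t^\eps-\widetilde M_t^\eps\|\le1/T$ for all $\eps$.

Give $[0,\frac12]^\Z$ the product topology. The matrix $G$ depends continuously on $(t,\eps)$ in the strong operator topology. So does $G^{-1}$, since it is uniformly bounded. Hence $M_t^\eps(x,y)$ is jointly continuous in $(t,\eps,x,y)$. By compactness and covariance under $\Gamma$, there is an integer $N_T$ with the following property. If $m\in\Z$ and $|\eps_n-\eps_n'|\le1/N_T$ for $|n-m|\le N_T$, then
\begin{equation}\label{E:local}
\big\|\mathbf 1_m(\widetilde M_t^\eps-\widetilde M_t^{\eps'})\big\|\le1/T,
\end{equation}
where $\mathbf 1_m$ is the indicator of the slab $|\la x,e_1\ra-m|\le2R$. We may assume that $N_T$ increases with $T$.

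\step4 We choose $\eps$ even in $n$, starting from $\eps_0=s_{T_0}$. For $T=T_0,T_0+1,\dots$ in turn, let $\eps_n$ stay at $s_T$ for $2N_T+1$ steps, and then descend to $s_{T+1}$ in steps of size at most $1/(2N_T^2)$. Then $\eps_n\to0$. On each block $|n-m|\le N_T$, either $\eps_n\ge s_T$ throughout, or $\eps$ oscillates by at most $1/N_T$. The first alternative holds when $m=0$.

Let $T\le t\le T+1$. Apply \eqref{E:local} with $\eps'=\max(\eps,s_T)$ in the first case, and with the constant sequence $\eps'=\eps_m$ in the second. Steps 1 and 2 give $\|\mathbf 1_m\widetilde M_t^\eps\|\le C_1+2$ for every $m$. The function $\mathbf 1_m\widetilde M_t^\eps f$ depends only on the values of $f$ in the slab $|\la x,e_1\ra-m|\le3R$. Summing over $m\in R\Z$, we see that $\|M_t^\eps\|$ is bounded independently of $t\ge T_0$.

If $f$ is supported in $TB_2$, then $\widetilde M_t^\eps f=\mathbf 1_0\widetilde M_t^\eps f$. So \eqref{E:good} and \eqref{E:local} give $\|M_t^\eps f\|_2\le4\|f\|_2/T$. Compactly supported functions are dense in $L_2(\R^d)$, and therefore $M_t^\eps\to0$ strongly.
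\end{proof}

We close with the example announced in Section 3. Let $X=\{0\}\cup\{\pm(n-\frac14):n\in\N\}$, so that $\delta(X)=\pi$. The exponentials with frequencies in $X\setminus\{0\}$ are complete and minimal in $L_2[-\pi,\pi]$, but they are not a Riesz basis \cite[Chapter 3]{Yo}. Deleting one vector from a frame leaves a frame or an incomplete system, and a minimal frame is a Riesz basis. Hence $X$ is not sampling for $PW_\pi$.

Nevertheless every $f\in PW_\pi$ is recovered. Let $S(z)=z\prod_n(1-z^2/(n-\frac14)^2)$. By Stirling's formula, $|S(z)|$ is comparable to $(1+|z|)^{1/2}e^{\pi|y|}\min(1,\operatorname{dist}(z,X))$. For $h\in V$, the function $u=(z+2\pi it)^{1/2}h/S$ belongs to the Hardy space of the strip $|y|<\pi t$. The three-lines theorem gives
$$
\|h\|_2\le C\|u\|_2\le Ce^{-\pi^2t}\max_\pm\|h(\cdot\pm i\pi t)\|_2\le Ce^{-\pi^2t/2}\|h\|_H .
$$
This is the $L_2$ part of \eqref{E:zero} with $\delta=\pi$. The rest of the proof of Theorem \ref{T:main} gives convergence in $L_2(\R)$, and \eqref{E:2inf} gives uniform convergence.

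\end{document}
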